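\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[nottoc]{tocbibind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Hom{\mathrm{Hom}}
\def\ind{\mathrm{ind}}
\def\rG{\mathrm{G}}
\def\rL{\mathrm{L}}
\def\rM{\mathrm{M}}
\def\rN{\mathrm{N}}
\def\rP{\mathrm{P}}
\def\rT{\mathrm{T}}
\def\rU{\mathrm{U}}
\def\dw{\dot{w}}

\begin{document}

\title{Degenerate Whittaker models and the supercuspidal support of
modulo $\ell$-representations of $\SL_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a finite field or a non-archimedean local field, of characteristic,
respectively residual characteristic, $p$. Cui proved that over an
algebraically closed field of characteristic $\ell\neq p$, an irreducible
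smooth representation of a Levi subgroup $\rM'$ of $\SL_n(F)$ has only one
supercuspidal support up to $\rM'$-conjugation. We give a short proof, which is
the same for both kinds of field. The support is read off from the one for
$\GL_n(F)$ by means of a degenerate Whittaker functional.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime number. Throughout, $F$ is either a finite field of
characteristic $p$ or a non-archimedean local field of residual characteristic
$p$, and $k$ is an algebraically closed field of characteristic $\ell\neq p$.
All representations are smooth and have coefficients in $k$. Let $\rG$ be the
group of $F$-points of a connected reductive group over $F$.

For $F$ local and $\ell=0$, Bernstein decomposed the category of
representations of $\rG$ by means of the cuspidal support. For $\ell>0$, a
cuspidal representation may be a subquotient of a proper parabolic induction.
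The block decompositions for $\GL_n(F)$ and its inner forms, due to Helm
\cite{Helm} and to S\'echerre and Stevens \cite{SeSt}, therefore use the
supercuspidal support instead.

\begin{defn}
An irreducible representation of $\rG$ is cuspidal if its Jacquet modules along
all proper parabolic subgroups vanish. It is supercuspidal if it is not a
subquotient of any representation parabolically induced from an irreducible
representation of a proper Levi subgroup.
\end{defn}

\begin{defn}
The supercuspidal support of an irreducible representation $\pi$ of $\rG$ is
the set of pairs $(\rL,\tau)$, with $\rL$ a Levi subgroup and $\tau$ a
supercuspidal representation of $\rL$, such that $\pi$ is a subquotient of the
normalised induction of $\tau$ along some parabolic subgroup with Levi factor
$\rL$.
\end{defn}

For $\GL_n(F)$ this set is one conjugacy class \cite{V1,V2,MS}. We give a new
proof of the corresponding theorem for $\SL_n(F)$, which is due to Cui
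\cite{C1,C2}.

\begin{thm}
\label{main}
For every Levi subgroup $\rM'$ of $\SL_n(F)$ and every irreducible
representation $\rho$ of $\rM'$, the supercuspidal support of $\rho$ is a
single $\rM'$-conjugacy class.
\end{thm}

The statement is false for general reductive groups: Dat and Dudas \cite{Da}
showed that it fails for $\mathrm{Sp}_8$.

The proofs in \cite{C1} and \cite{C2} first reduce to cuspidal $\rho$, and then
treat the two kinds of field by different methods. For finite $F$, they
describe projective covers through Lusztig series and Gelfand--Graev lattices.
For local $F$, they extend the Bernstein--Zelevinsky derivatives and their
Leibniz rule to the groups $\rM'$. The paper \cite{C1} also constructs cuspidal
types for $\rM'$, a separate result which we neither use nor reprove.

Our argument needs none of these tools, and no reduction to cuspidal $\rho$.
Besides the basic properties of smooth representations, it quotes two facts
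about $\GL_n$: the uniqueness of supercuspidal support, and the existence and
uniqueness of Whittaker models of cuspidal representations
(Theorem~\ref{GL}). Both are also inputs of Cui's proof. The first is contained
in Theorem~\ref{main}, because $\GL_{n-1}(F)$ is a Levi subgroup of $\SL_n(F)$.
The whole passage from $\GL_n$ to $\SL_n$ is proved below.

Write $\rM'=\rM\cap\SL_n(F)$ with $\rM$ a Levi subgroup of $\GL_n(F)$. Let
$\pi$ be an irreducible representation of $\rM$ containing $\rho$, with
supercuspidal support the class of $(\rL,\tau)$. In Section~\ref{sec2} we see
that, up to conjugation, the support of $\rho$ consists of irreducible summands
of the restriction of $\tau$ to $\rL'=\rL\cap\SL_n(F)$. The problem is to
single out one summand. For this, fix a non-trivial character $\psi$ of $F$,
and consider the characters
\[
u\longmapsto\psi\Bigl(\sum_{i\in I}u_{i,i+1}\Bigr)
\]
of the upper unitriangular subgroup of $\rM$, for arbitrary sets $I$ of simple
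roots. After conjugation by $\rM$, the representation $\rho$ has a non-zero
functional which is equivariant for one of them. In Section~\ref{sec3}, the
Bruhat decomposition shows that any such functional, whatever $I$ is, forces
the summand to be $\psi$-generic. Only one summand is $\psi$-generic, and the
theorem follows.

The first step, and the idea of separating the summands by Whittaker models,
are Cui's. Degenerate Whittaker models go back to Zelevinsky \cite[\S8.3]{Ze},
and they are used in \cite[\S3]{AM} to separate the complex representations in
an $L$-packet of $\SL_n(F)$. The computation on Bruhat cells is a variant of
Rodier's \cite{Ro}. What we add is Proposition~\ref{key} and its use: the
pairs in the supercuspidal support of an arbitrary $\rho$ are normalised by a
single degenerate functional.

\section{$k$-representations of $\rM$ and $\rM'$}
\label{sec2}

\subsection{Preliminary}

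For a subgroup $H$ of $\GL_n(F)$, put $H'=H\cap\SL_n(F)$. We may assume that
$\rM$ is a group of block diagonal matrices. Let $\rT$ be its diagonal torus
and $\rU$ its upper unitriangular subgroup. Standard parabolic and Levi
subgroups are taken with respect to $\rT$ and $\rT\rU$. A standard Levi
subgroup $\rL$ of $\rM$ cuts $\{1,\dots,n\}$ into intervals, which we call the
blocks of $\rL$. We put $\rU_\rL=\rU\cap\rL$, and we write $g(\tau)$ for the
conjugate of a representation $\tau$ by $g$.

We write $i_\rL^\rM$ and $i_{\rL'}^{\rM'}$ for normalised induction along the
standard parabolic subgroups $\rP$ and $\rP'$ with Levi factors $\rL$ and
$\rL'$. (For local $F$, a square root in $k$ of the residual cardinality is
fixed.) Since $\rM=\rP\rM'$, restricting functions gives the first of the
isomorphisms
\begin{equation}
\label{ind}
(i_\rL^\rM\tau)|_{\rM'}\cong i_{\rL'}^{\rM'}(\tau|_{\rL'}),
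\qquad
i_\rL^\rM(\tau\otimes\chi\circ\det)\cong(i_\rL^\rM\tau)\otimes\chi\circ\det.
\end{equation}
The second, in which $\chi$ is a character of $F^\times$, is obtained by
multiplying functions by $\chi\circ\det$.

We use the following general facts \cite[II.2, II.5.13]{V1}. Irreducible
representations are admissible and satisfy Schur's lemma. Parabolic induction
and Jacquet functors are exact and transitive, and preserve finite length. By
Frobenius reciprocity, supercuspidal representations are thus cuspidal.

For a character $\theta$ of a closed subgroup $H$ of $\rU$, let $V_\theta$ be
the space of $(H,\theta)$-coinvariants of a representation $V$. Its dual is
$\Hom_H(V,\theta)$. As $H$ is an increasing union of open pro-$p$ subgroups,
the functor $V\mapsto V_\theta$ is exact \cite[I.4.11]{V1}.

\begin{defn}
Fix a non-trivial smooth character $\psi\colon F\to k^\times$. For a standard
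Levi subgroup $\rL$ of $\rM$, define a character of $\rU$ by
\[
\psi_\rL(u)=\psi\Bigl(\sum u_{i,i+1}\Bigr),
\]
the sum being over the $i$ such that $i$ and $i+1$ lie in the same block of
$\rL$. A representation $\tau$ of $\rL$ or $\rL'$ is $\psi$-generic if
$\Hom_{\rU_\rL}(\tau,\psi_\rL)\neq0$.
\end{defn}

We identify permutations with their matrices. A permutation $w\in\rM$ is a
\emph{block permutation} of $\rL$ if $w(i+1)=w(i)+1$ whenever $i$ and $i+1$ lie
in the same block of $\rL$. In that case $w\rL w^{-1}$ is standard, and
conjugation by $w$ carries $(\rU_\rL,\psi_\rL)$ to
$(\rU_{w\rL w^{-1}},\psi_{w\rL w^{-1}})$.

Here are the two results on general linear groups that we quote.

\begin{thm}
\label{GL}
Let $\rL,\rL_1$ be standard Levi subgroups of $\rM$.
\begin{enumerate}
\item Let $\tau,\tau_1$ be supercuspidal representations of $\rL,\rL_1$. If
$i_\rL^\rM\tau$ and $i_{\rL_1}^\rM\tau_1$ have a common irreducible
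subquotient, then $\rL=w\rL_1w^{-1}$ and $\tau\cong w(\tau_1)$ for a block
permutation $w\in\rM$ of $\rL_1$.
\item If $\tau$ is an irreducible cuspidal representation of $\rL$, then
$\Hom_{\rU_\rL}(\tau,\psi_\rL)$ has dimension one.
\end{enumerate}
\end{thm}

For (1), see \cite[V.4]{V2} or \cite[Th\'eor\`eme A]{MS} when $F$ is local.
When $F$ is finite it comes from the work of Dipper and James; see
\cite[III.2]{V1} and \cite[\S3]{MS}. Part (2) is the modular form of the
Gelfand--Kazhdan theorem \cite[III.1, III.5.10]{V1}. These references treat one
general linear group. The statements for products follow factor by factor,
since an irreducible representation of a product is a tensor product of
irreducible representations.

\subsection{Restriction from $\rL$ to $\rL'$}

Let $\rL$ be a standard Levi subgroup of $\rM$, possibly $\rM$ itself.
Proposition~\ref{res} below is known; see \cite{Ta} for complex coefficients,
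and \cite{Hen}, \cite{C1}, \cite[\S\S2--3]{HV} in general. We include a direct
proof, in which parts (2) and (3) follow the pattern of \cite{Ta} and
\cite{C1}.

If $F$ is local, with ring of integers $\mathfrak{o}$ and uniformiser $\varpi$,
let $z$ be the scalar matrix $\varpi$, and let $K$ denote one of the pro-$p$
groups $\rL\cap(1+\varpi^m\mathrm{Mat}_n(\mathfrak{o}))$ with $m\geq1$. If $F$
is finite, put $z=1$ and $K=\{1\}$. In both cases $z^{\mathbb Z}\rL'K$ has
finite index in $\rL$, as one sees by taking determinants. Moreover,
\begin{equation}
\label{cartan}
K=K'\,(K\cap gKg^{-1})\qquad\text{for all }g\in\rL.
\end{equation}
This is trivial for finite $F$. For local $F$, the Cartan decomposition gives
$g=atb$ with $t\in\rT$ and $a,b\in\rL\cap\GL_n(\mathfrak{o})$. Since $a$ and
$b$ normalise $K$, the group $K\cap gKg^{-1}$ contains $a(K\cap\rT)a^{-1}$,
whose image under $\det$ is all of $\det K$.

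\begin{lem}
\label{finite}
Let $V$ be a representation of $\rL$ generated by one vector, on which $z$ acts
by a scalar. Let $W$ be an $\rL'$-stable subspace such that $V/W$ is
irreducible and $\bigcap_{g\in\rL}gW=0$. Then $V|_{\rL'}$ is a finite direct
sum of $\rL$-conjugates of $V/W$.
\end{lem}

\begin{proof}
Choose $K$ fixing a generator $v$ and a vector $x\notin W$. Let $e$ be the
operator of averaging over $K'$. It preserves $W$ and commutes with $K$. For
$g\in\rL$, both factors in \eqref{cartan} fix $egv$. Hence $K$ acts trivially
on $eV$.

Suppose that $hW\neq W$ for some $h\in K$. Both are maximal proper
$\rL'$-subrepresentations, so $x=y_1+hy_2$ with $y_1,y_2\in W$. Then
\[
x=ex=ey_1+hey_2=ey_1+ey_2\in W,
\]
a contradiction. So $W$ is stable under $z^{\mathbb Z}\rL'K$ and has only
finitely many translates $g_iW$. The map $V\to\bigoplus_iV/g_iW$ is injective,
which proves the lemma.
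\end{proof}

\begin{prop}
\label{res}
\begin{enumerate}
\item If $\pi$ is an irreducible representation of $\rL$, then $\pi|_{\rL'}$ is
a finite direct sum of $\rL$-conjugate irreducible representations.
\item Every irreducible representation $\rho$ of $\rL'$ is contained in an
irreducible representation of $\rL$.
\item If two irreducible representations $\pi_1,\pi_2$ of $\rL$ contain $\rho$,
then $\pi_2\cong\pi_1\otimes\chi\circ\det$ for a character $\chi$ of
$F^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The element $z$ acts by a scalar. Take $v\neq0$ fixed by some $K$, and
representatives $g_i$ of $\rL/z^{\mathbb Z}\rL'K$. The finitely many vectors
$g_iv$ generate $\pi$ over $\rL'$, so there is a maximal proper
$\rL'$-subrepresentation $W$. The intersection of its translates is
$\rL$-stable, hence zero, and Lemma~\ref{finite} applies.

(2) Take $x\neq0$ in $\rho$ fixed by some $K'$. Define $f\colon\rL\to\rho$ by
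$f(z^jlh)=\rho(l)x$ for $j\in\mathbb Z$, $l\in\rL'$, $h\in K$, and by $f=0$
elsewhere. Let $V$ be the span of the right translates of $f$. Evaluation at
$1$ is an $\rL'$-equivariant surjection $V\to\rho$, and its kernel satisfies
the hypotheses of Lemma~\ref{finite}. Thus $V$ has finite length and contains
an irreducible representation $\pi$ of $\rL$. Evaluation at $1$ is non-zero on
$\pi$, so $\rho$ is a summand of $\pi|_{\rL'}$.

(3) By (1) and Schur's lemma, $\Hom_{\rL'}(\pi_1,\pi_2)$ is non-zero and
finite-dimensional. The abelian group $\rL/\rL'\cong F^\times$ acts smoothly on
it by $\phi\mapsto\pi_2(g)\phi\,\pi_1(g)^{-1}$. A common eigenvector, with
eigencharacter $\chi$, is an isomorphism
$\pi_1\otimes\chi\circ\det\to\pi_2$.
\end{proof}

\subsection{First description of supercuspidal support}

\begin{prop}
\label{first}
Let $\rho$ be an irreducible representation of $\rM'$ contained in an
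irreducible representation $\pi$ of $\rM$. Suppose that $\rho$ is a subquotient
of $i_{\rL'}^{\rM'}\tau'$, with $\tau'$ supercuspidal. Then $\tau'$ is
contained in a supercuspidal representation $\tau$ of $\rL$ such that $\pi$ is
a subquotient of $i_\rL^\rM\tau$.
\end{prop}

\begin{proof}
Choose an irreducible representation $\tau$ of $\rL$ containing $\tau'$. By
\eqref{ind}, $\rho$ is a subquotient of $(i_\rL^\rM\tau)|_{\rM'}$, so it is
contained in an irreducible subquotient of $i_\rL^\rM\tau$. That subquotient is
a twist of $\pi$ by Proposition~\ref{res}(3). Twisting $\tau$ does not change
$\tau|_{\rL'}$, so by \eqref{ind} we may assume that it is $\pi$.

Suppose that $\tau$ is a subquotient of $i_\rN^\rL\sigma$, with $\sigma$
irreducible and $\rN\neq\rL$. By \eqref{ind} and Proposition~\ref{res}(1),
$\tau'$ is then a subquotient of $i_{\rN'}^{\rL'}\sigma'$ for an irreducible
summand $\sigma'$ of $\sigma|_{\rN'}$. This is impossible, so $\tau$ is
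supercuspidal.
\end{proof}

\section{Supercuspidal support}
\label{sec3}

\subsection{Degenerate Whittaker models and parabolic induction}

We need representatives in $\rM'$ of block permutations which still respect the
characters $\psi_\rL$. The next lemma is an elementary substitute for the
lifts of Tits \cite{Ti}.

\begin{lem}
\label{sign}
If $w\in\rM$ is a block permutation of $\rL$, there is $\dw\in w\rT\cap\rM'$
such that $\dw l\dw^{-1}=wlw^{-1}$ for all $l\in\rL$.
\end{lem}

\begin{proof}
If $\det w=1$, take $\dw=w$. Exchanging two adjacent blocks of sizes $a$ and
$b$ has sign $(-1)^{ab}$, so if $\det w\neq1$, some block of $\rL$ has odd
size. Take $\dw=wc$, where $c$ is the central element of $\rL$ equal to $-1$ on
that block and to $1$ on the others.
\end{proof}

\begin{lem}
\label{exists}
For every irreducible representation $\rho$ of $\rM'$, there are $m\in\rM$ and
a standard Levi subgroup $\rN$ of $\rM$ such that
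$\Hom_\rU(m(\rho),\psi_\rN)\neq0$.
\end{lem}

\begin{proof}
Let $\pi$ be an irreducible representation of $\rM$ containing $\rho$. Take
$\rN$ minimal among the standard Levi subgroups for which the Jacquet module of
$\pi$ is non-zero. An irreducible quotient $\sigma$ of this module is cuspidal,
hence $\psi$-generic by Theorem~\ref{GL}(2). The composite $\pi\to\sigma\to k$
with a Whittaker functional is a non-zero element of
$\Hom_\rU(\pi,\psi_\rN)$. It is non-zero on some irreducible summand of
$\pi|_{\rM'}$, and this summand is $\rM$-conjugate to $\rho$.
\end{proof}

\begin{prop}
\label{key}
Let $\rL$ and $\rN$ be standard Levi subgroups of $\rM$, and let $\tau'$ be a
cuspidal representation of $\rL'$. If
$\Hom_\rU(i_{\rL'}^{\rM'}\tau',\psi_\rN)\neq0$, then $\tau'$ is $\psi$-generic.
\end{prop}

\begin{proof}
Let $\rP$ be the standard parabolic subgroup with Levi factor $\rL$. The Bruhat
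decomposition reads
\[
\rM'=\bigsqcup_w\rP'\dw^{-1}\rU,
\]
where $w$ runs over the permutations in $\rM$ which are increasing on each
block of $\rL$, and $\dw$ is any element of $w\rT\cap\rM'$. For block
permutations, we take $\dw$ as in Lemma~\ref{sign}.

For each $w$, the group $\rU\cap\dw\rP'\dw^{-1}$ contains
$\dw\rU_\rL\dw^{-1}$, and the modulus character of $\rP'$ is trivial on
$\rU_\rL$. So the usual argument on Bruhat cells (Lemma~\ref{cells}) gives a
$w$ such that
\[
\Hom_{\rU_\rL}(\tau',\theta)\neq0,
\qquad\text{where }\theta(x)=\psi_\rN(\dw x\dw^{-1}).
\]
We show that $\theta=\psi_\rL$ on $\rU_\rL$.

Let $a<b$ lie in one block of $\rL$. Conjugation by $\dw$ sends the root
subgroup in position $(a,b)$ to the one in position $(w(a),w(b))$, and
$w(b)-w(a)\geq b-a$. Hence $\theta$ is trivial in position $(a,b)$ if $b>a+1$.
Suppose that $\theta$ is also trivial in some position $(a,a+1)$. Then it is
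trivial on the unipotent radical of the parabolic subgroup of $\rL'$ obtained
by cutting the block between $a$ and $a+1$. The corresponding Jacquet module of
$\tau'$ is therefore non-zero, contrary to cuspidality.

So whenever $a$ and $a+1$ lie in one block of $\rL$, we have $w(a+1)=w(a)+1$,
and these two indices lie in one block of $\rN$. In particular $w$ is a block
permutation. By the choice of $\dw$, we get
$\theta(x)=\psi_\rN(wxw^{-1})=\psi_\rL(x)$ for all $x\in\rU_\rL$.
\end{proof}

\subsection{Uniqueness of supercuspidal support}

Let $\tau$ be a supercuspidal representation of a standard Levi subgroup $\rL$.
By Theorem~\ref{GL}(2), exactly one term in a decomposition of $\tau|_{\rL'}$
into irreducible representations is $\psi$-generic. We denote its isomorphism
class by $\tau_\psi$.

Conjugation by $\rM$ transports supercuspidal supports and permutes the
$\rM'$-conjugacy classes of pairs. By Lemma~\ref{exists}, Theorem~\ref{main}
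therefore follows from the next statement, which also identifies the support.

\begin{thm}
\label{precise}
Let $\rho$ be an irreducible representation of $\rM'$ such that
$\Hom_\rU(\rho,\psi_\rN)\neq0$ for some standard Levi subgroup $\rN$. Let $\pi$
be an irreducible representation of $\rM$ containing $\rho$, and let $\tau$ be
a supercuspidal representation of a standard Levi subgroup $\rL$ such that
$\pi$ is a subquotient of $i_\rL^\rM\tau$. Then the supercuspidal support of
$\rho$ is the $\rM'$-conjugacy class of $(\rL',\tau_\psi)$.
\end{thm}

\begin{proof}
Among the pairs (Levi subgroup, irreducible representation) whose parabolic
induction has $\rho$ as a subquotient, take one with minimal Levi subgroup. It
is supercuspidal, by exactness and transitivity. So the support of $\rho$ is
non-empty, and it is clearly stable under $\rM'$. The same argument shows that
a pair $(\rL,\tau)$ as in the statement exists.

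Now take any pair in the support of $\rho$. After conjugation by $\rM'$, it has
the form $(\rL_1',\tau_1')$, where $\rL_1$ is standard and $\rho$ is a
subquotient of $i_{\rL_1'}^{\rM'}\tau_1'$. Since coinvariants are exact,
$\Hom_\rU(i_{\rL_1'}^{\rM'}\tau_1',\psi_\rN)\neq0$. By Proposition~\ref{key},
$\tau_1'$ is $\psi$-generic.

By Proposition~\ref{first}, $\tau_1'$ is contained in a supercuspidal
representation $\tau_1$ of $\rL_1$ such that $\pi$ is a subquotient of
$i_{\rL_1}^\rM\tau_1$. Theorem~\ref{GL}(1) gives a block permutation $w$ of
$\rL_1$ with $w\rL_1w^{-1}=\rL$ and $w(\tau_1)\cong\tau$. Then $w(\tau_1')$ is
a $\psi$-generic summand of $\tau|_{\rL'}$, so it is isomorphic to $\tau_\psi$.
The element $\dw\in\rM'$ given by Lemma~\ref{sign} acts on $\rL_1$ as $w$ does,
so it conjugates $(\rL_1',\tau_1')$ to $(\rL',\tau_\psi)$.
\end{proof}

\appendix
\section{Coinvariants and Bruhat cells}

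The following lemma is standard; compare \cite{Ro} and \cite[\S5]{BeZe}. We
write out the proof to show that it holds over $k$.

\begin{lem}
\label{cells}
Let $\sigma$ be a representation of a standard parabolic subgroup $\rP'$ of
$\rM'$, and let $\theta$ be a character of $\rU$. For $g\in\rM'$, let
$H_g=\rU\cap g^{-1}\rP'g$ act on the space of $\sigma$ by
$h\mapsto\sigma(ghg^{-1})$. Suppose that the $(H_g,\theta)$-coinvariants of
$\sigma$ vanish for one $g$ in each double coset $\rP'g\rU$. Then
$(\ind_{\rP'}^{\rM'}\sigma)_\theta=0$.
\end{lem}

\begin{proof}
For a compact subgroup $A$ of $\rU$, put $e_A=\int_A\theta(u)^{-1}u\,du$, with
$A$ of volume $1$. Let $H$ be a closed subgroup of $\rU$. If $A$ is open in
$H$, the vectors $v$ and $e_Av$ have the same image in the
$(H,\theta)$-coinvariants. This image is zero exactly when $e_Av=0$ for all
large enough $A$.

Number the double cosets $C_1,\dots,C_r$ by increasing dimension, so that each
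$Y_j=C_1\cup\dots\cup C_j$ is closed, and put $Y_0=\emptyset$. By induction on
$j$, it is enough to prove the following: if $f\in\ind_{\rP'}^{\rM'}\sigma$
vanishes on $Y_{j-1}$, then $e_Af$ vanishes on $Y_j$ for some compact open
subgroup $A$ of $\rU$.

Write $C_j=\rP'g\rU$ with $g$ as in the hypothesis, and $H=H_g$. The support of
$f|_{Y_j}$ is compact modulo $\rP'$ and lies in $C_j$, and
$\rP'\backslash C_j\cong H\backslash\rU$. So there is a compact open subgroup
$A_0$ of $\rU$ such that $f(gu)=0$ for $u\in\rU$ outside $HA_0$. The set
$f(gA_0)$ is finite, and by hypothesis we can choose $A\supset A_0$ so that
$e_{H\cap A}$ kills it. Since $A\cap HA_0=(H\cap A)A_0$, the operator
$e_{H\cap A}$ then kills $f(gu)$ for every $u\in A$. It therefore kills
\[
(e_Af)(g)=\int_A\theta(u)^{-1}f(gu)\,du.
\]
But replacing $u$ by $hu$, for $h\in H\cap A$, shows that $e_{H\cap A}$ fixes
this vector. Hence $(e_Af)(g)=0$. As $A$ acts on $e_Af$ through $\theta$, the
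function $e_Af$ vanishes on $\rP'gA$. It also vanishes on the rest of $Y_j$,
which is an $A$-stable set where $f$ is zero.
\end{proof}

\end{document}
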